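# The Heisenberg Product Fixes the Entanglement Entropy at Finite Size: Application to Superradiant Transitions of Interacting Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Gaussian ground state, the entanglement of a cavity mode with matter is a function of the Heisenberg product $\Delta x\Delta p$. Finite systems near a superradiant transition, however, are not Gaussian. We consider any number $N$ of two-level systems, with arbitrary inhomogeneities and ferromagnetic Ising interactions along the axis of the light-matter coupling. We prove that the entanglement entropy always lies within three bits of $\log_2(\Delta|x|\,\Delta p)$, where $\Delta|x|$ is the standard deviation of $|x|$. Up to and including the superradiant threshold, it lies within two bits of $\log_2(\Delta x\Delta p)$. We then derive the critical laws $\Delta x\Delta p\asymp N^{1/6}$ and $S=\frac16\log_2N+O(1)$ of the Dicke model without a scaling hypothesis. Finally, we show that at bounded collective coupling neither disorder nor ferromagnetic interactions can raise the exponent $1/6$ at threshold.

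## I. Introduction

Entanglement entropies are hard to measure, whereas quadrature fluctuations are standard observables of quantum optics. Nataf, Dogan and Le Hur [1] proposed to infer the former from the latter. For quadratic bosonic Hamiltonians, with suitably oriented quadratures, the entropy $S=-\mathrm{Tr}\,\rho\log_2\rho$ of the photon state $\rho$ is

$$S=(\nu+\tfrac12)\log_2(\nu+\tfrac12)-(\nu-\tfrac12)\log_2(\nu-\tfrac12),\qquad \nu=\Delta x\Delta p. \tag{1}$$

They applied this formula to the Dicke model at $N=\infty$. At finite $N$, they obtained the critical law $\nu\sim N^{1/6}$ from a scaling hypothesis [2] and numerics. Equation (1) does not hold at finite $N$. In the superradiant phase, for instance, $\nu$ diverges with the coupling while $S$ tends to one bit.

The critical entropy of collective models has also been studied numerically [3] and through $1/N$ expansions combined with scaling [4]. Xu and Pu related it to the gap of a quadratic effective Hamiltonian [5]. For interacting matter there are analytical estimates and numerical results [6], and Santos found a logarithmic relation to dipole fluctuations for states prepared by a light-matter quantum circuit [7]. Beyond Gaussian states, uncertainty relations bound $S$ rigorously from *above* [8,9]. Certifying entanglement requires a *lower* bound, which variances cannot give for general states, since a pure state can have arbitrarily large $\nu$.

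This article provides such a bound for the ground states of

$$H=\omega a^\dagger a-xM+H_m,\qquad M=\sum_{j=1}^N g_j\sigma_j^x,\qquad H_m=-\sum_j\epsilon_j\sigma^z_j-\sum_{i<j}J_{ij}\sigma_i^x\sigma_j^x. \tag{2}$$

Here $a=(x+ip)/\sqrt2$ and $\hbar=1$. The parameters $\omega,\epsilon_j>0$ and $g_j,J_{ij}\ge0$ are otherwise arbitrary. Let $(\Delta|x|)^2=\langle x^2\rangle-\langle|x|\rangle^2$, which is obtained from the same measurements as $\Delta x$. Our main result is that, **for every $N$ and all parameter values,**

$$\big|S-\log_2(\Delta|x|\,\Delta p)\big|<3. \tag{3}$$

To recover the ordinary Heisenberg product, we introduce the static susceptibility of the bare matter,

$$\chi=2\sum_{n>0}\frac{|\langle n|M|0\rangle|^2}{E_n-E_0},\qquad H_m|n\rangle=E_n|n\rangle. \tag{4}$$

We call $\chi=\omega$ the threshold, since the mean-field normal state becomes unstable there. For the Dicke model it is the critical point. We prove that

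$$\big|S-\log_2(\Delta x\,\Delta p)\big|<2\qquad\text{if }\chi\le\omega. \tag{5}$$

Both bounds hold for the Rényi entropies $S_\alpha$ with $1\le\alpha\le2$. They hold for all $1\le\alpha\le\infty$ if the constants 3 and 2 are replaced by 5 and 4. Lastly, with $G=\sum_jg_j$, we prove that

$$\Delta x\,\Delta p\le\max\{1,G/\omega\}^{1/3}\qquad\text{if }\chi\le\omega. \tag{6}$$

Section II derives Eqs. (3) and (5). Section III treats the critical Dicke model. Section IV turns to interacting atoms and proves Eq. (6), and Sec. V concludes.

## II. Relation between the Entanglement Entropy and the Fluctuations in Ferromagnetic Models

We will show that $\rho(x,y)$ extends over a range $\Delta|x|$ along its diagonal, but only over a range of order $1/\Delta p$ across it. We use five known facts about finite Ising ferromagnets with pair interactions.

- **Griffiths** [10]. In nonnegative fields, products of spins have nonnegative means and covariances.
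- **FKG** [11]. Increasing functions are positively correlated under a log-supermodular measure on the subsets of a finite set. In particular, spin covariances are nonnegative in arbitrary fields.
- **GHS** [12]. In nonnegative fields, the covariance of two spins does not increase when a field is increased.
- **Lee–Yang** [13]. In zero field, a nonnegative linear combination $Y$ of spins satisfies $\langle e^{rY}\rangle=\prod_j(1+r^2/\gamma_j^2)$ with real $\gamma_j$.
- **Ding–Song–Sun** [14]. In arbitrary fields, the covariance of two spins is at most its zero-field value.

### Ising representation of the photon state

In the basis diagonalizing $x$ and the $\sigma^x_j$, the operator $e^{-\beta H}$ has a positive kernel. The ground state $\psi$ is therefore unique, positive, and even under $(x,\sigma)\to(-x,-\sigma)$.

Write $H=H_1+H_2$ with $H_2=-\sum_j\epsilon_j\sigma_j^z$. Apply $(e^{-\delta H_2/2}e^{-\delta H_1}e^{-\delta H_2/2})^n$ to the photon vacuum with all $\sigma^z_j=1$. By the Trotter formula, the normalized result converges to $\psi$ along a sequence with $\delta\to0$ and $n\delta\to\infty$.

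The factors containing $H_2$ are ferromagnetic bonds between time slices. For given spin values, Mehler's formula shows that the kernel of $e^{-\delta H_1}$ is proportional to

$$\exp\Big[-\frac{(x-x')^2}{2\sinh\delta\omega}-\frac\theta2(x^2+x'^2)+\frac\theta\omega M(x+x')+cM^2+\delta\sum_{i<j} J_{ij}\sigma_i\sigma_j\Big], \tag{7}$$

where $\theta=\tanh(\delta\omega/2)$ and $c=(\delta\omega/2-\theta)/\omega^2\ge0$.

Acting on $e^{-x^2/2+xA}$, this kernel replaces $A$ by $e^{-\delta\omega}A+(1-e^{-\delta\omega})M/\omega$. The Gaussian integration also adds a positive multiple of $(A+\theta M/\omega)^2$ to the exponent. By induction, the approximate photon state has the form

$$\rho(x,y)\propto e^{-(x^2+y^2)/2}\sum_{\sigma,s,s'}e^{W(\sigma,s)+W(\sigma,s')+xA+yA'}. \tag{8}$$

Here $\sigma$ is the final spin configuration and $s,s'$ are two spin histories. The function $W$ is a ferromagnetic pair interaction. The variable $A=A(s)$ is a nonnegative linear combination of spins, and $A'=A(s')$. Thus $x$ and $y$ act as magnetic fields on the two halves of a reflection-symmetric ferromagnet.

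Since $|A|\le G/\omega$, the approximate wave functions are $e^{-x^2/2}$ times Laplace transforms of positive measures with common compact support and bounded mass. Hence the kernels (8) converge locally uniformly, with all derivatives, to a positive limit, and moments of $x$ converge too. The monotonicity and convexity properties below therefore pass to the exact ground state.

### Three monotonicity properties

Define

$$U(r)=-\ln\rho(r,r),\qquad K(x,y)=\partial_x\partial_y\ln\rho(x,y),\qquad k(r)=K(r,r).$$

**(a)** *The function $v=U'$ is convex on $r\ge0$, and $v(r)=r\varphi(r^2)$ with $\varphi$ concave and nondecreasing.*

Indeed, $U''=2-\mathrm{Var}(A+A')$ is nondecreasing by GHS. The Lee–Yang product gives $\varphi(u)=2-\sum_j2/(\gamma_j^2+u)$.

**(b)** *$K\ge0$ everywhere, and $K$ is nonincreasing in each argument on $x,y\ge0$.*

This follows from FKG and GHS, because $K=\mathrm{Cov}(A,A')$.

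**(c)** *The following function is nondecreasing on $r\ge0$:*

$$\tau(r)=k(r)+\tfrac14U''(r)=\tfrac12-\tfrac14\big\langle(A-A')^2\big\rangle_{x=y=r}. \tag{9}$$

We adapt Lebowitz's argument with duplicated variables [15]. Put $s_i^\pm=(s_i\pm s_i')/2$ and $\Lambda=\{i:s_i=s_i'\}$. Given $\Lambda$, the spins $\sigma$ and $(s^+_i)_{i\in\Lambda}$ form a ferromagnet in nonnegative fields. The spins $(s^-_i)_{i\notin\Lambda}$ form an independent ferromagnet in zero field.

Both partition functions are log-supermodular in $\Lambda$. To see this, multiply each spin by a parameter in $[0,1]$, and note that mixed second derivatives of $\ln Z$ in these parameters are nonnegative by Griffiths. The law of $\Lambda$ therefore satisfies FKG.

Again by Griffiths, the conditional mean of $A+A'$ increases with $\Lambda$, while that of $(A-A')^2$ decreases. Conditional independence and FKG now give

$$\partial_r\langle(A-A')^2\rangle=\mathrm{Cov}\big((A-A')^2,\,A+A'\big)\le0,$$

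which proves (c).

### Bound on the purity

Let $R=|x|$, with density $q=2e^{-U}$ on $r\geq0$, distribution function $F$ and expectation $\mathbb E$. Since $q$ is integrable, $\varphi$ is eventually positive and $q$ has a Gaussian tail. This justifies the integrations by parts below.

The Fisher information of the quadrature distribution is $I=\mathbb Ev^2=\mathbb Ev'$. It satisfies $q(r)=\int_r^\infty vq\le\sqrt I$. Moreover,

$$\Delta p^2=\int\partial_x\partial_y\rho\,\big|_{y=x}\,dx=\mathbb Ek+\tfrac14 I=\mathbb E\tau\le\tfrac12. \tag{10}$$

For $r,r'\ge0$ and $m=\max(r,r')$, properties (b) and (c) give $\tau(r')\le\tau(m)\le k(r)+v'(m)/4$. Averaging over $r'$ yields the key estimate

$$\Delta p^2\le k(r)+D(r)\quad\text{for every }r\ge0,\qquad D(r)=\tfrac14\mathbb E\,v'\big(\max(r,R)\big). \tag{11}$$

Note that $D\ge I/4>0$ by (a). To bound $D$ from above, integrate by parts twice. For $j=1,2$,

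$$\int v'qF^{j+1}=\int v^2qF^{j+1}-\frac{j(j+1)}2\int q^3F^{j-1}\le I.$$

The maximum of $l$ independent copies of $R$ has density $lqF^{l-1}$. Hence $(j+1)\mathbb E[DF^j]=\frac{j+2}4\int v'qF^{j+1}$, and

$$\mathbb E[DF]\le\tfrac38I,\qquad\mathbb E[DF^2]\le\tfrac13I. \tag{12}$$

Next, take $x\ge|y|$. The integral of $K$ over $[y,x]^2$ equals $\ln[\rho(x,x)\rho(y,y)/\rho(x,y)^2]$. By (b), it is at least $k(x)(x-|y|)^2$, as one sees by keeping only $[|y|,x]^2$. By symmetry, for all $x$ and $y$,

$$\rho(x,y)^2\le\tfrac14q(r)q(r')\,e^{-k(r)(r-r')^2}, \tag{13}$$

where $r$ and $r'$ are the larger and the smaller of $|x|,|y|$.

It follows that $\mathrm{Tr}\rho^2\le2\,\mathbb Ef$, where $f(r)=\int_0^rq(r')e^{-k(r)(r-r')^2}dr'$. This function obeys $f\le F$, and also $kf^2\le\pi I/4$ because $q\le\sqrt I$. Equation (11) then gives $\Delta p^2f^2\le\pi I/4+DF^2$. Using the Cauchy–Schwarz inequality and Eq. (12), we obtain

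$$\big(\Delta p\,\mathrm{Tr}\rho^2\big)^2\le\big(\pi+\tfrac43\big)I. \tag{14}$$

The largest eigenvalue $\|\rho\|$ is bounded similarly. By Eq. (13), it is at most twice the norm on $L^2(0,\infty)$ of the kernel $\sqrt{q(r)q(r')}\,e^{-k(r)(r-r')^2/2}\mathbf 1_{r'<r}$. Multiply this kernel by $\Delta p\le\sqrt{k(r)}+\sqrt{D(r)}$. The first resulting operator is dominated by $\sqrt{\pi I/2}$ times the one-sided Hardy–Littlewood maximal operator, whose $L^2$ norm is at most 2 [16]. The second has Hilbert–Schmidt norm at most $\sqrt{3I/8}$, by Eq. (12). Therefore

$$\Delta p\,\|\rho\|\le2\big(\sqrt{2\pi}+\sqrt{3/8}\big)\sqrt I<6.3\sqrt I. \tag{15}$$

### From the Fisher information to the variance

Property (a) implies a reverse Cramér–Rao inequality,

$$I\,(\Delta|x|)^2\le12. \tag{16}$$

Both (a) and Eq. (16) are invariant under rescaling of $r$. Since $rv(r)$ vanishes at the origin and tends to infinity, we may assume $v(1)=1$. Put $z=v'(1)=1+2\varphi'(1)\ge1$ and $T=\mathrm{Prob}(R>1)$. The tangent lines to $v$ and to $\varphi$ give

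$$z(r-1)\le v(r)\le r+\tfrac12(z-1)\,r(r^2-1). \tag{17}$$

On $r>1$, we combine the lower bound with $\int_1^\infty(r-1)vq=T$ to find

$$\int_1^\infty(r-1)^2q\le T/z,\qquad\int_1^\infty(r-1)q\le T/\sqrt z. \tag{18}$$

Convexity gives $v'\le z$ for $r\le1$. For $r\ge1$, concavity of $\varphi$ gives $v'=\varphi+2r^2\varphi'\le z+\frac32(z-1)(r^2-1)$. With $\eta=z^{-1/2}\le1$, it follows that

$$I/z\le1+\tfrac32(1-\eta^2)(2\eta+\eta^2)\,T\le1+2T. \tag{19}$$

On $r<1$, we combine the upper bound in Eq. (17) with $-\int_0^1(1-r)vq=1-T-q(0)$ and $r(1-r)\le\frac14$. This gives

$$\tfrac12(z-1)\int_0^1r(1+r)(1-r)^2q\le\tfrac54(1-T). \tag{20}$$

On $[0,1]$ we have $v\le r$, so $qe^{r^2/2}$ is nondecreasing. So is $r(1+r)e^{-r^2/2}$, whose mean under the probability measure $3(1-r)^2dr$ is at least $\frac14+\frac1{10}-\frac1{40}-\frac1{70}>\frac3{10}$. By Chebyshev's inequality for monotone functions, the integral in Eq. (20) is at least $\frac3{10}\int_0^1(1-r)^2q$. Therefore

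$$z\int_0^1(1-r)^2q\le\big(\tfrac{25}3+1\big)(1-T)\le10(1-T).$$

Together with Eq. (18), this gives $z\,\mathrm{Var}R\le z\,\mathbb E(R-1)^2\le10-9T$. Equation (16) now follows from Eq. (19), since $(1+2T)(10-9T)<12$.

### Up to the threshold

For $\chi\le\omega$ we claim that

$$I\,\Delta x^2\le3. \tag{21}$$

We first show that $U$ is convex, using the Ding–Song–Sun inequality as a Hessian bound in the manner of Ref. [17].

In the discretized diagonal $\rho(x,x)$, keep all photon coordinates $x_l$ and sum over the spins. By Eq. (7), the weight is $e^{-\mathcal Q}Z(y)$, where $Z$ is an Ising partition function in the fields $y_l=\theta(x_l+x_{l+1})/\omega$. The quadratic form satisfies

$$\mathcal Q\ge\frac\theta4\sum_l(x_l+x_{l+1})^2\ge\frac{\omega}{2\delta}\sum_ly_l^2.$$

The Hessian of $\ln Z$ has entries $\mathrm{Cov}_y(M_l,M_{l'})$. By FKG and Ding–Song–Sun, these lie between $0$ and their zero-field values. By Griffiths, the latter can only grow when the time axis is made infinite.

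The norm of the Hessian is thus at most the row sum $\sum_{l'}\langle M_0M_{l'}\rangle$ of the infinite zero-field system. Its transfer matrix is the finite matrix $1-\delta H_m+O(\delta^2)$, so this sum is $(\chi+o(1))/\delta$.

For $\chi<\omega$ and small $\delta$, the weight is therefore log-concave. Marginals of log-concave functions are log-concave [18], so $U$ is convex. The case $\chi=\omega$ follows by continuity in the $g_j$.

Now $\varphi(0)=U''(0)\ge0$, and concavity gives $r^2\varphi'\le\varphi$. Hence $I\le3\,\mathbb E\varphi$. Chebyshev's inequality gives $\mathbb E\varphi\;\mathbb ER^2\le\mathbb E[Rv]=1$, which proves Eq. (21).

### The entropies

Recall that $S_\alpha$ is nonincreasing in $\alpha$, with $S_1=S$, $S_2=-\log_2\mathrm{Tr}\rho^2$ and $S_\infty=-\log_2\|\rho\|$. Since $12(\pi+\frac43)<64$, Eqs. (14), (16) and (21) give

$$S_2>\log_2(\Delta|x|\Delta p)-3,\qquad S_2>\log_2(\Delta x\Delta p)-2\quad(\chi\le\omega).$$

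Equation (15) gives the same bounds for $S_\infty$ with the constants 5 and 4.

For the upper bounds we use the Frank–Lieb inequality $S\le h(x)+h(p)-\log_22\pi$ [8], where $h$ is the differential entropy in bits. A distribution of variance $\Delta^2$ has $h\le\frac12\log_2(2\pi e\Delta^2)$, and $h(x)=h(|x|)+1$ by parity. Thus

$$S\le\log_2(2e\,\Delta|x|\Delta p),\qquad S\le\log_2(e\,\Delta x\Delta p). \tag{22}$$

This completes the proof of Eqs. (3) and (5).

## III. The Dicke Model

Up to a spin rotation, the Dicke Hamiltonian is Eq. (2) with $J_{ij}=0$, $\epsilon_j=\omega_0/2$ and $g_j=\lambda\sqrt{2/N}$. Here $\chi=4\lambda^2/\omega_0$, so Eq. (5) applies for every $N$ and all $\lambda\le\lambda_c=\sqrt{\omega\omega_0}/2$. Equation (3) also covers the crossover to cat states at $\lambda>\lambda_c$.

We now determine the fluctuations at $\lambda=\lambda_c$, for fixed $\omega$ and $\omega_0$. The ground state is unique and positive, so it lies in the permutation-symmetric sector. Define

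$$Q=\frac{\sum_j\sigma^x_j}{\sqrt{2N}},\qquad P=\frac{\sum_j\sigma^y_j}{\sqrt{2N}},\qquad n=\tfrac12\sum_j(1-\sigma_j^z).$$

In this sector, $[Q,P]=i(1-2n/N)$ and $Q^2+P^2=1+2n-2n^2/N$. With $\xi=\sqrt\omega\,x-\sqrt{\omega_0}\,Q$, the Hamiltonian is, up to a constant,

$$\tfrac12\big(\omega p^2+\omega_0P^2+\xi^2\big)+\omega_0n^2/N.$$

Set $\Omega=\sqrt{\omega^2+\omega_0^2}$ and

$$\Pi_+=\frac{\omega^{3/2}p-\omega_0^{3/2}P}\Omega,\qquad\Pi_-=\frac{\omega_0\sqrt\omega\,p+\omega\sqrt{\omega_0}\,P}\Omega,\qquad B=\frac{\xi+i\Pi_+}{\sqrt2}.$$

Then $\Pi_+^2+\Pi_-^2=\omega p^2+\omega_0P^2$ and $[\xi,\Pi_+]=i\big(\Omega-2\omega_0^2n/(N\Omega)\big)$. Dropping another constant, we obtain the exact form

$$H'=B^\dagger B+\tfrac12\Pi_-^2+\frac{\omega_0}N\,n\Big(n-\frac{\omega_0}\Omega\Big). \tag{23}$$

All three terms are nonnegative, because $n(n-\omega_0/\Omega)\ge(1-\omega_0/\Omega)n^2$ for integer $n$.

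To bound the ground energy, write $(Q+iP)/\sqrt2=(1-n/N)_+^{1/2}\,b$, with $b$ a boson and $n=b^\dagger b$. Let $B^{(0)}$ and $\Pi_-^{(0)}$ be the operators obtained by omitting the square root. They belong to two independent bosonic modes.

Take the Gaussian state $\phi$ annihilated by $B^{(0)}$ whose other mode is a squeezed vacuum with $\|\Pi_-^{(0)}\phi\|^2=N^{-1/3}$. All its quadrature variances are $O(N^{1/3})$, so $\langle(n+1)^j\rangle_\phi=O(N^{j/3})$. Since $|(1-n/N)_+^{1/2}-1|\le n/N$, restoring the square root changes $B\phi$ and $\Pi_-\phi$ by vectors of norm

$$O\big(N^{-1}\|(n+1)^{3/2}\phi\|\big)=O(N^{-1/2}).$$

The projector onto $n\le N$ commutes with $B$, $\Pi_-$ and $n$, and the projected state has norm tending to one. The ground energy of $H'$ is therefore $O(N^{-1/3})$.

Each term of Eq. (23) obeys the same bound in the ground state. Using also $\xi^2\le2B^\dagger B+\Omega$, we find

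$$\langle\Pi_-^2\rangle=O(N^{-1/3}),\qquad\langle n^2\rangle=O(N^{2/3}),\qquad\langle\xi^2\rangle=O(1).$$

The commutators $[x,\Pi_-]=i\omega_0\sqrt\omega/\Omega$ and $[\xi,p]=i\sqrt\omega$ then bound $N^{-1/6}\Delta x$ and $\Delta p$ from below by positive constants. Conversely, $Q^2\le1+2n$ and the bound on $\xi$ give $\Delta x=O(N^{1/6})$, while $\Delta p^2\le\frac12$ by Eq. (10). With Eq. (5) and its Rényi version, we conclude that

$$\Delta x\Delta p\asymp N^{1/6},\qquad S_\alpha=\tfrac16\log_2N+O(1)\quad(1\le\alpha\le\infty), \tag{24}$$

where $\asymp$ means that the ratio stays between two positive constants. This proves the critical laws predicted in Refs. [1,4].

## IV. The Dicke Model with Ising Interactions

We now prove Eq. (6) for the general Hamiltonian (2). We compare the system with its mean-field potential through a differential inequality, following the idea of Newman and of Tasaki and Hara [19].

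For $0\le t\le1$, let $e(t,y)$ be the ground energy of $\omega a^\dagger a-\sqrt t\,xM+H_m-yM$. It is smooth in $(t,y)$, being analytic and even in $\sqrt t$. Put $w(t,y)=e(t,0)-e(t,y)$. Then $\partial_yw=\langle M\rangle$ and $\langle x\rangle=\sqrt t\,\langle M\rangle/\omega$.

For $y\ge0$, the last term of this Hamiltonian adds nonnegative fields to the representation (8). Integrating the diagonal over $x$ adds the ferromagnetic term $(A+A')^2/4$, and the conditional mean of $x$ is $(A+A')/2$. GHS therefore gives $\mathrm{Cov}_y(x,M)\le\mathrm{Cov}_0(x,M)$, and parity extends this to $y<0$. Hence

$$\partial_tw=\frac{\langle xM\rangle_y-\langle xM\rangle_0}{2\sqrt t}\le\frac{(\partial_yw)^2}{2\omega}.$$

Along a solution of $\dot y=-\partial_yw/\omega$, this reads $dw/dt\le-\omega\dot y^2/2$. Integrating and using the Cauchy–Schwarz inequality, we get

$$w(1,y_1)\le\sup_y\big[w(0,y)-\tfrac\omega2(y-y_1)^2\big].$$

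Let $E(h)$ be the ground energy of $H-hx$. A shift of $x$ gives $E(0)-E(h)=h^2/(2\omega)+w(1,h/\omega)$. Therefore

$$E(0)-E(h)\le\sup_y\,[hy-V(y)],\qquad V(y)=\tfrac\omega2y^2-w(0,y), \tag{25}$$

where $V$ is the mean-field potential.

By Lee–Yang for the discretized bare matter, $w(0,y)$ is a limit of positive multiples of sums $\sum_j\ln(1+y^2/\gamma_j^2)$. These are convex in $y$, so their derivatives converge as well. Thus $\partial_yw(0,y)/y$ is a convex, nonincreasing function of $y^2$.

This function equals $\chi\le\omega$ at the origin, so $V'(y)/y$ is nonnegative and nondecreasing for $y>0$. In particular, $V$ is convex. Since $\langle M\rangle\le G$, the same function is at most $2\omega/3$ at $y_*=3G/(2\omega)$. Its convexity and monotonicity then give $V'(y)/y\ge\frac\omega3\min(y^2/y_*^2,1)$, and so

$$V(y)\ge\frac\omega{12}\min\big(y^4/y_*^2,\;y^2\big). \tag{26}$$

Now consider the trial state $(\psi+x\psi/\Delta x)/\sqrt2$. By parity, it is normalized and has $\langle x\rangle=\Delta x$. Since $[x,[H,x]]=\omega$, its mean energy is $E(0)+\omega/(4\Delta x^2)$. Hence

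$$E(0)-E(h)\ge h\,\Delta x-\frac{\omega}{4\Delta x^2}.$$

Choosing $h=V'(\Delta x)$ in Eq. (25) yields $V(\Delta x)\le\omega/(4\Delta x^2)$. By Eq. (26),

$$\Delta x^6\le\max\Big\{3^{3/2},\ \frac{27G^2}{4\omega^2}\Big\}.$$

Multiplying by $\Delta p^6\le\frac18$ proves Eq. (6).

Define the collective coupling by $\lambda^2=\frac12\sum_jg_j^2$, in agreement with Sec. III. Then $G^2\le2N\lambda^2$, and Eq. (22) gives

$$S\le\tfrac16\log_2\max\{1,\,2N\lambda^2/\omega^2\}+\log_2e\qquad(\chi\le\omega). \tag{27}$$

The right-hand side contains neither $J_{ij}$ nor $\epsilon_j$. By Eq. (24), the coefficient $1/6$ is optimal and is attained by identical, noninteracting atoms.

The sign condition on $J_{ij}$ cannot be dropped from Eq. (3). Take two identical atoms with $g_1=g_2=g$ and the antiferromagnetic bond $J_{12}=-g^2/\omega$. Up to a constant,

$$H=\tfrac\omega2\big[p^2+(x-M/\omega)^2\big]-\epsilon(\sigma_1^z+\sigma_2^z).$$

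At $\epsilon=0$ there are four degenerate displaced vacua, and every single spin flip has the same matrix element between them. As $\epsilon\to0$, the ground state tends to their equal superposition. Its quadrature distribution has peaks at $0$ and $\pm2g/\omega$, with weights $\frac12,\frac14,\frac14$, and $\Delta p^2=\frac12$. Thus $\Delta|x|\Delta p$ diverges with $g$, although $S\le2$.

## V. Conclusion

For a cavity mode coupled to any finite ferromagnet of the form (2), two quadrature measurements determine the ground-state entanglement entropy to within three bits. The result needs neither a Gaussian approximation nor a thermodynamic limit, and it holds across the whole superradiant transition. Up to the threshold, the ordinary Heisenberg product suffices, with an error below two bits. In that regime, at bounded $\lambda/\omega$, the entropy cannot exceed $\frac16\log_2N+O(1)$, and the critical Dicke model attains this value.

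The additive constants have not been optimized, and the ceiling (27) is proved only for $\chi\le\omega$. The method does not cover dissipation, Ising interactions perpendicular to the coupling axis, or the double quadrature model of Ref. [1].
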